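\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Optimally Fast Qubit Reset at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lindblad equation predicts that resetting a qubit in a short time $\tau$, using a bosonic bath of spectral exponent $s$, costs heat of order $\tau^{-1/s}$. The time-energy cost would then vanish for super-Ohmic baths. We determine the minimal heat up to constant factors in the exact Hamiltonian dynamics, for arbitrary coupling and arbitrary qubit control. It scales as $\tau^{-\max(1,1/s)}$. An explicit lower bound, which is independent of the coupling and increases with $s$, rules out the super-Ohmic advantage. For sub-Ohmic baths we obtain the sharp prefactor and show that no coherent or non-Markovian strategy improves on the Lindblad protocol at leading order. For the Ohmic bath we give a closed-form Landauer bound valid at every temperature, duration and coupling.
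\end{abstract}
\maketitle

\textit{Introduction.}---Erasing one bit releases at least $T\ln2$ of heat~\cite{Landauer}, and more if the time is limited. The excess is well understood for Markovian dynamics~\cite{Proesmans,Zhen,VuSaito,Ma}. Liu, Huang, Zhang and He~\cite{Liu} optimized qubit reset at any speed within the Lindblad equation. For a bosonic spectral density $\mu\omega^s$ they found a short-time cost of order $(\mu\tau)^{-1/s}$. They concluded that $Q\tau\to0$ for $s>1$, and recommended super-Ohmic baths. However, the Lindblad equation requires the decay rate to be much smaller than the qubit gap. Their protocols have a rate of order $1/\tau$ and a gap of order $(\mu\tau)^{-1/s}$, so this requirement fails just where the advantage appears.

Less is known beyond weak coupling. Rolandi and Perarnau-Llobet~\cite{Rolandi} found a coupling-independent correction of order $1/\tau$ for a slowly driven fermionic level, and argued on dimensional grounds that it is general. The zero-temperature bound of Ref.~\cite{Timpanaro} is a finite-size effect of the bath. Reset in the spin-boson model has been optimized numerically~\cite{Ortega}. Closest to our work, Wang \textit{et al.}~\cite{Wang} bounded the heat in that model by capping the occupation of each bath mode. Their caps grow with the coupling, so they do not exclude cheap reset at strong coupling.

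In this Letter we prove matching upper and lower bounds on the heat of fast reset without the Born, Markov or rotating-wave approximations. Complete proofs are given in the Supplementary Material.

\textit{Setup.}---With $\hbar=k_{\rm B}=1$, the Hamiltonian is
\begin{equation}\label{H}
H_t=\frac{\lambda(t)}2\boldsymbol\sigma\cdot\boldsymbol n(t)+g(t)\sigma_xB+\int_0^\infty\!\omega\,a_\omega^\dagger a_\omega\,\dd\omega,\qquad
B=\int_0^\infty\!\frac{\dd\omega}{\sqrt{2\pi}}\,v(\omega)(a_\omega+a_\omega^\dagger).
\end{equation}
The controls are piecewise continuous, and $\lambda$ and $g$ vanish outside $[0,\tau]$. The only other constraint is $|g|\le1$. The spectral density is $J=v^2$, where
\begin{equation}\label{v}
v(\omega)=\sqrt\mu\,\omega^{s/2}F(\omega t_c),\qquad F(w)=\int\chi(t)e^{iwt}\dd t,\qquad s>0 .
\end{equation}
Here $\chi\ge0$ is a fixed smooth even function with unit integral and support in $(-1/2,1/2)$. Thus $B$ is the pure power-law field $B_0$ averaged over a cutoff time $t_c$. Other cutoffs are discussed below. For $\lambda t_c\ll1$ the golden rule gives the rates of Ref.~\cite{Liu}.

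The qubit starts maximally mixed and the bath starts at temperature $T\ge0$. The final population of $|1\rangle$ must be at most $\ve\in(0,1/2)$. The heat $Q$ is the energy gained by the bath, which here equals the work. We write
\begin{equation}
d=|\tfrac12-\ve|,\qquad S=\ln2+\ve\ln\ve+(1-\ve)\ln(1-\ve),\qquad L=\tau+t_c .
\end{equation}
A power law can govern the limit $\tau\to0$ only if $t_c$ also tends to zero. We therefore define $Q_{\min}$ as the infimum of $Q$ over all controls and all $0<t_c\le\tau$.

\textit{The minimal thermodynamic cost.}---Our main result is that there are constants $C_0,C_1,C_2>0$, depending only on $s$, $\ve$ and $\chi$, such that
\begin{equation}\label{main}
C_1\max\{(\mu\tau)^{-1/s},\tau^{-1}\}\le Q_{\min}\le C_2\max\{(\mu\tau)^{-1/s},\tau^{-1}\}
\end{equation}
for all $\mu$ and $\tau$ with $T\tau\le C_0$. The two scales cross when the dimensionless coupling
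\begin{equation}
\alpha=\mu\tau^{1-s}
\end{equation}
equals one. Equation~\eqref{main} follows from two sharper statements.

The first holds for every $\mu$, every $t_c$ and every protocol. At $T=0$,
\begin{equation}\label{floor}
QL\ge q_s(\ve):=\frac S\pi+\sqrt{\frac{S^2}{\pi^2}+(1+s)^2d^2}.
\end{equation}
At positive temperature, whenever $\theta^2\le q_s$,
\begin{equation}\label{floorT}
QL\ge q_s-\theta\sqrt{q_s},\qquad \theta^2=\frac4\pi\Gamma(s+3)\zeta(s+3)(TL)^{s+3}.
\end{equation}

The proof uses the fact that a scale-invariant vacuum, observed for a finite time, is thermal with respect to a conformal time~\cite{Hislop,Martinetti,Lashkari}. The same fact underlies Bekenstein-type bounds in field theory~\cite{Casini,Blanco,LongoXu}. The bath must gain at least $d$ bosons on average, and Landauer's principle in conformal time limits their spread in time. An uncertainty relation then forces their mean frequency to be at least $(1+s)/L$.

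The second statement gives the sharp constant at small $\alpha$. Let $\gamma=s/(1+s)$ and $r=1-(2\ve)^\gamma$. Uniformly for $T\tau\le1$,
\begin{equation}\label{sharp}
\lim_{\alpha\to0}(\mu\tau)^{1/s}Q_{\min}=c_s(\ve):=\frac12\Big(\frac r\gamma\Big)^{1/\gamma}.
\end{equation}
The limit is approached with $\boldsymbol n$ along $z$, a smoothly switched coupling, and
\begin{equation}\label{protocol}
\lambda(t)=\Big[\frac{r}{\gamma\mu(\tau-rt)}\Big]^{1/s}.
\end{equation}
These are the optimum and the optimizer of the Lindblad problem of Ref.~\cite{Liu} for $\lambda\gg T$. What is new is that they remain optimal among all controls in Eq.~\eqref{H}. This includes controls that create coherence or vary too fast for that Lindblad equation to apply.

\textit{Two classes.}---As $\tau\to0$ at fixed $\mu$, the coupling $\alpha$ vanishes for $s<1$, is constant for $s=1$, and diverges for $s>1$. The class of divergent rates in Ref.~\cite{Liu} therefore splits in two. For $s<1$ the cost is set by the available coupling. For $s\ge1$ it is of order $1/\tau$, and no increase of the coupling brings it below Eq.~\eqref{floor}.

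\textit{Fast-driving regime.}---At fixed $\mu$, $T$ and $\ve$, Eqs.~\eqref{main} and \eqref{sharp} give
\begin{equation}\label{fast}
Q_{\min}=\begin{cases}[c_s(\ve)+o(1)]\,(\mu\tau)^{-1/s},&0<s<1,\\ \Theta(\tau^{-1}),&s\ge1.\end{cases}
\end{equation}
For $T>0$ the entropy production $Q/T-S$ has the same exponents. In particular, $Q\tau$ does not tend to zero for any $s$.

The lower bounds hold however small $t_c$ is. For $s<1$, Eq.~\eqref{sharp} also holds when $t_c$ is prescribed, provided $t_c(\mu\tau)^{-1/s}\to0$ at any rate. It therefore describes the bath with the cutoff removed. For $s\ge1$, our upper bound uses a small fixed ratio $t_c/\tau$, and we do not prove that it survives removal of the cutoff.

The obstruction is not tied to the cutoff shape in Eq.~\eqref{v}. Let $F$ be any real, rapidly decaying function with $|F|\le1$ and $F(0^+)=1$, such as an exponential, Gaussian or sharp cutoff. At $T=0$,
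\begin{equation}\label{general}
\liminf_{t_c\to0}\ \inf_{\rm controls}Q\tau\ge C_3\,d^{\,(2+s)/(1+s)},
\end{equation}
where $C_3>0$ depends only on $s$.

\textit{Examples.}---For the sub-Ohmic bath with $s=1/2$, the exact leading cost is $\frac{27}2[1-(2\ve)^{1/3}]^3(\mu\tau)^{-2}$.

For the Ohmic bath the temperature can be treated exactly. For all $T$, $\tau$, $t_c$ and $\mu$,
\begin{equation}\label{ohmic}
Q\ge TS\coth(\pi TL)+\frac{T\sqrt{S^2+4\pi^2d^2}}{\sinh(\pi TL)} .
\end{equation}
This tends to the Landauer bound for $TL\gg1$ and to Eq.~\eqref{floor} for $TL\ll1$. When $\ve$, $t_c/\tau$ and $T\tau$ tend to zero, it gives $Q\tau\ge1.24$. The Lindblad value $Q\tau=2/\mu$ is thus exact as $\mu\to0$ and unattainable for $\mu>1.61$.

In the same limit, Eq.~\eqref{floor} gives $Q\tau\ge1.73$ for $s=2$ and $Q\tau\ge2.23$ for $s=3$. The Lindblad equation predicts $Q\tau\propto\tau^{1/2}$ and $Q\tau\propto\tau^{2/3}$, respectively. Since $q_s$ grows linearly in $s$, a sufficiently super-Ohmic bath, however strongly coupled, costs more in fast reset than a given Ohmic bath.

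\textit{Summary.}---In the Hamiltonian dynamics, the minimal heat of fast qubit reset scales as $\tau^{-\max(1,1/s)}$. The Lindblad optimum is asymptotically exact for sub-Ohmic baths and too low by a diverging factor for super-Ohmic ones. The Ohmic bath already attains the best exponent. The best constant at strong coupling remains open.

\section*{Supplementary Material}

In the lower-bound proofs, $\ve\in[0,1]$ is the actual error of a protocol. This suffices because all the bounds decrease on $[0,1/2]$. We write $\hat f(\omega)=\int e^{i\omega t}f(t)\dd t$, and $C$ denotes constants that may change from line to line.

\subsection*{I. Exact identities and reduction to zero temperature}

In the interaction picture the Hamiltonian is $A(t)B(t)$, where $A$ is a Hermitian qubit operator with $A^2=g^2\le1$. Let $U(t,t')$ be the propagator, with $U(t)=U(t,0)$ and $U=U(\tau)$. Since $v$ decays rapidly, the Dyson series converges on the vacuum $\Omega$ and keeps all moments of boson number and energy finite. Differentiating the bath energy gives
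\begin{equation}\label{Qdef}
Q=-\int_0^\tau\langle A(t)\dot B(t)\rangle_t\,\dd t .
\end{equation}

\textit{Zero temperature.} The Heisenberg equation integrates to
\begin{equation}\label{io}
U(t)^\dagger a_\omega U(t)=a_\omega-\frac{iv(\omega)}{\sqrt{2\pi}}\int_0^te^{i\omega t'}U(t')^\dagger A(t')U(t')\,\dd t'.
\end{equation}
Let $\Psi_0$ be the product of $\Omega$ and a purification of the initial qubit state. Put $x(t)=U(t)^\dagger A(t)U(t)\Psi_0$, which vanishes outside $[0,\tau]$ and has norm at most one. The final boson number and the heat are
\begin{equation}\label{NQ}
N=\int_0^\infty J\|\hat x\|^2\frac{\dd\omega}{2\pi},\qquad Q=\int_0^\infty\omega J\|\hat x\|^2\frac{\dd\omega}{2\pi}.
\end{equation}
Consider the $2\times2$ matrix $V=\langle\Omega|U|\Omega\rangle$. The final population of $|i\rangle$ is at least $\frac12\|V^\dagger|i\rangle\|^2$. Since $V$ and $V^\dagger$ have the same singular values, some unit vector $\psi$ satisfies $\|V\psi\|^2\le1-2d$. The initial state is an equal mixture of $\psi$ and its orthogonal vector. If $Q_\psi$ is the heat for the input $\psi$, then
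\begin{equation}\label{Nd}
N\ge d,\qquad Q\ge Q_\psi/2 .
\end{equation}

\textit{Positive temperature.} A thermal field has the same correlation functions as a vacuum field plus independent classical Gaussian noise~\cite{Glauber}. Here the noise is $\xi=\chi_c*\xi_0$, where $\chi_c(t)=\chi(t/t_c)/t_c$ and
\[
\mathbb E\,\xi_0(t)\xi_0(0)=\frac\mu\pi\int_0^\infty\frac{\omega^s\cos\omega t}{e^{\omega/T}-1}\dd\omega,\qquad
\mathbb E\,\dot\xi_0^2=\frac\mu\pi\Gamma(s+3)\zeta(s+3)T^{s+3}.
\]
For each realization the term $A\xi$ is just another qubit control. It defines a zero-temperature protocol with error $\ve_\xi$ and heat $Q_\xi$. Put $\bar Q=\mathbb EQ_\xi$ and $m=\chi_c*\langle A\rangle_\xi$. Then $\ve=\mathbb E\ve_\xi$, and Eq.~\eqref{Qdef} gives $Q=\bar Q-\mathbb E\int m\dot\xi_0\,\dd t$.

The real function $m$ is supported in an interval of length $L$, so $|\hat m|^2\le L\|m\|_2^2$. Hence the frequencies $|\omega|<\pi/2L$ carry at most half of $\|m\|_2^2$. By Eq.~\eqref{NQ} and $\|\hat x\|\ge|\langle\Psi_0,\hat x\rangle|$,
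\[
Q_\xi\ge\mu\int_0^\infty\omega^{1+s}|\hat m|^2\frac{\dd\omega}{2\pi}\ge\frac{\mu\|m\|_2^2}{4L^{1+s}} .
\]
The Cauchy--Schwarz inequality now yields a bound in which $\mu$ cancels:
\begin{equation}\label{thermal}
|Q-\bar Q|\le\theta\sqrt{\bar Q/L}.
\end{equation}

\subsection*{II. The coupling-independent bound}

Let the bath be in the vacuum. Suppose the interaction is $A(t)\int f_t(u)B_0(u)\dd u$, with smooth real $f_t$ supported in a common compact subset of $(-R,R)$. After a shift of the time origin, Eq.~\eqref{H} has this form with $R=L/2$. As in Eq.~\eqref{io},
\[
a_\omega U\Psi_0=-i\sqrt{\mu/2\pi}\;\omega^{s/2}UX(\omega),\qquad X(\omega)=\int\hat f_t(\omega)x(t)\,\dd t .
\]
The function $X$ is the Fourier transform of a smooth vector function supported in $(-R,R)$. Define
\[
(N,E,M)=\frac\mu{2\pi}\int_0^\infty\big(\omega^s\|X\|^2,\ \omega^{1+s}\|X\|^2,\ \omega^{1+s}\|X'\|^2\big)\dd\omega .
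\]
Thus $E$ is the final energy of the field. We prove
\begin{equation}\label{two}
4EM\ge(1+s)^2d^2,\qquad RE-M/R\ge S/\pi .
\end{equation}

\textit{First inequality.} Integration by parts gives
\[
(1+s)N=-\frac\mu\pi\,{\rm Re}\int_0^\infty\omega^{1+s}\langle X,X'\rangle\dd\omega\le2\sqrt{EM},
\]
and $N\ge d$. This is the lowest-weight bound of conformal quantum mechanics~\cite{dAFF}.

\textit{Second inequality.} We first recall the conformal flow~\cite{Hislop,Lashkari}. With $\Delta=(1+s)/2$,
\[
\langle B_0(u)B_0(u')\rangle=\frac{\mu\Gamma(2\Delta)}{2\pi}\,[i(u-u'-i0)]^{-2\Delta}.
\]
Set $u=R\tanh(\eta/2)$, $b=\dd u/\dd\eta=(R^2-u^2)/2R$ and $\tilde B(\eta)=b^\Delta B_0(u)$. Since $u-u'=2\sqrt{b(u)b(u')}\sinh[(\eta-\eta')/2]$, we have $\langle\tilde B(\eta)\tilde B(\eta')\rangle=\mathcal G(\eta-\eta')$ with
\[
\mathcal G(\eta)=\frac{\mu\Gamma(2\Delta)}{2\pi}\Big[2i\sinh\frac{\eta-i0}2\Big]^{-2\Delta}.
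\]
The vectors $\omega^{s/2}\hat f$ with $f\in C_c^\infty(-R,R)$ are dense in the one-boson space, because a positive-frequency distribution that vanishes on an interval is zero. Translation in $\eta$ preserves their inner products, so it defines a unitary group $e^{i\eta k}$. From $\partial_\eta\tilde B=b^\Delta(b\,\partial_u+\Delta\,\partial_ub)B_0$ we read off
\begin{equation}\label{k}
k\,\omega^{s/2}\hat f=\frac{\omega^{s/2}}{2R}\big[R^2\omega\hat f+\omega\hat f''+(1+s)\hat f'\big].
\end{equation}
Let $K$ be the second quantization of $k$. The function $\omega^{s/2}X$ lies in the domain of $k$, so $\langle|K|\rangle$ is finite in the final state. Integrating by parts,
\begin{equation}\label{K}
\langle K\rangle=(R^2E-M)/2R .
\end{equation}

In the strip $-2\pi<{\rm Im}\,\eta<0$ the real part of $i\sinh(\eta/2)$ is positive. Hence $\mathcal G$ is analytic there, and its boundary values satisfy $\mathcal G(\eta-2\pi i)=\mathcal G(-\eta)$. This is the Kubo--Martin--Schwinger (KMS) condition at inverse temperature $2\pi$. We use the standard fact that a Gaussian state with a KMS two-point function is KMS on the von Neumann algebra $\mathcal M$ generated by its Weyl operators~\cite{BR}. Applied to $\langle O\Omega,e^{i\eta K}O\Omega\rangle$, the condition gives
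\[
\|e^{-\pi K}O\Omega\|=\|O^\dagger\Omega\|\qquad(O\in\mathcal M).
\]
The bath operators $U_{ij}=\langle i|U|j\rangle$ belong to $\mathcal M$, since the interaction contains only fields in $(-R,R)$. Unitarity gives $\sum_jU_{ij}U_{ij}^\dagger=1$, and therefore
\[
\tfrac12\sum_j\|e^{-\pi K}U_{ij}\Omega\|^2=\tfrac12 .
\]
Let $p_i=\frac12\sum_j\|U_{ij}\Omega\|^2$ be the final populations, and let $\langle K\rangle_i$ be the mean of $K$ conditioned on outcome $i$. Jensen's inequality gives $p_ie^{-2\pi\langle K\rangle_i}\le1/2$. Hence $2\pi\langle K\rangle\ge\sum_ip_i\ln(2p_i)=S$. With Eq.~\eqref{K}, this proves Eq.~\eqref{two}.

\textit{Proof of Eqs.~\eqref{floor} and \eqref{floorT}.} Equation~\eqref{two} implies
\begin{equation}\label{plus}
RE+M/R=\sqrt{(RE-M/R)^2+4EM}\ge\sqrt{S^2/\pi^2+(1+s)^2d^2}.
\end{equation}
Adding the second inequality of Eq.~\eqref{two} gives $2RE\ge q_s$, which is Eq.~\eqref{floor}. The function $q_s$ is convex in $\ve\in[0,1]$, being a convex increasing function of the nonnegative convex functions $S$ and $d$. Averaging over the noise thus gives $\bar QL\ge q_s(\ve)$. Equation~\eqref{floorT} follows from Eq.~\eqref{thermal}, since $y-\theta\sqrt y$ increases for $y\ge\theta^2$.

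\textit{Proof of Eq.~\eqref{ohmic}.} For $s=1$ the thermal correlation function of $B_0$ is
\[
-\frac\mu{2\pi}\frac{(\pi T)^2}{\sinh^2[\pi T(t-t'-i0)]}.
\]
This equals the vacuum correlation function of $\dot u\,B_0(u)$ with $u(t)=\tanh(\pi Tt)/\pi T$. The thermal process is therefore a vacuum process of the form above, with $R=z/\pi T$ and $z=\tanh(\pi TL/2)$. Translation in $t$ is the conformal flow of the larger interval $|u|<1/\pi T$, with $\eta=2\pi Tt$. By Eq.~\eqref{Qdef}, $Q$ is the increase of the generator of this translation. Equation~\eqref{K} for the larger interval gives $Q=E-(\pi T)^2M$, that is,
\[
RQ=\frac{1+z^2}2\Big(RE-\frac MR\Big)+\frac{1-z^2}2\Big(RE+\frac MR\Big).
\]
Now insert Eqs.~\eqref{two} and \eqref{plus}, and use $(1+z^2)/2z=\coth(\pi TL)$ and $(1-z^2)/2z=1/\sinh(\pi TL)$.

\subsection*{III. The sharp lower bound at small $\alpha$}

Take units with $\tau=1$, so that $\mu=\alpha$, and let $\lambda_0=\alpha^{-1/s}\to\infty$. Define
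\[
\check v(z)=\int_0^\infty ve^{-i\omega z}\frac{\dd\omega}{2\pi},\qquad G(u)=\int_0^\infty Je^{-i\omega u}\frac{\dd\omega}{2\pi}.
\]
Since $F$ is a Schwartz function, $|\partial_\omega^nv|\le C_n\sqrt\alpha\,\omega^{s/2-n}$ uniformly in $t_c$. A smooth dyadic piece of $v$ at $\omega\sim2^l$ thus contributes at most $C_n\sqrt\alpha\,2^{l(1+s/2)}\min\{1,(2^l|z|)^{-n}\}$ to $\check v$. Summing over $l$, and treating $J$ in the same way, we get
\begin{equation}\label{tails}
|\check v(z)|\le C\sqrt\alpha\,|z|^{-1-s/2},\qquad|G(u)|\le C\alpha|u|^{-1-s}.
\end{equation}

Consider any sequence of zero-temperature protocols with $\alpha\to0$, arbitrary $t_c$, and errors tending to $\ve\in[0,1/2)$. Use the input $\psi$ of Eq.~\eqref{Nd}. We may assume that $Q_\psi/\lambda_0$ converges to a finite limit. The idea is to follow the probability that no boson has yet been emitted.

\textit{Step 1: the emitted field.} Add uncoupled modes with $\omega<0$, and set $a(z)=\int e^{-i\omega z}a_\omega\dd\omega/\sqrt{2\pi}$. Let
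\[
\Psi(t)=U(t)\,\psi\otimes\Omega,\qquad y(t)=U(1,t)A(t)\Psi(t),\qquad\phi(z)=a(z)\Psi(1).
\]
Write $f(D)$ for multiplication by $f(\omega)$ in Fourier space. Equation~\eqref{io} gives $\phi=-iv(D)y=-i\check v*y$. The measure
\[
e(\dd z)=\lambda_0^{-1}\big\|(|D|^{1/2}\phi)(z)\big\|^2\dd z
\]
has total mass $Q_\psi/\lambda_0$. Also $\|y\|_2\le1$. Since $J\le1$ below $\lambda_0$, the norm $\|\phi\|_2^2\le1+Q_\psi/\lambda_0$ is bounded.

Let $\Pi_z$ project on the states with no boson in $(-\infty,z)$. The probability $P(z)=\|\Pi_z\Psi(1)\|^2$ decreases from $1$ to $\|V\psi\|^2$. The projector $1-\Pi$ on having a boson in an interval is bounded by the number operator of that interval, so
\begin{equation}\label{drop}
P(z)-P(z')\le\int_z^{z'}\|\Pi_z\phi(u)\|^2\dd u\qquad(z<z').
\end{equation}
Fix $\delta>0$. By Eqs.~\eqref{tails} and \eqref{drop}, $P(-\delta)\to1$ and $P(1+\delta)\le2\ve+o(1)$.

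\textit{Step 2: emitted bosons do not return.} Only the part of $B(t)$ at positions below $z$ fails to commute with $\Pi_z$. If $\varphi$ is the one-boson wave function of that part, the commutator is $|\Omega\rangle\langle\varphi|-|\varphi\rangle\langle\Omega|$ on the corresponding tensor factor. For $t\ge z+\delta$ its norm is
\[
\|\varphi\|\le\Big(\int_{|u|>\delta}|\check v|^2\dd u\Big)^{1/2}=O(\sqrt\alpha).
\]
Duhamel's formula gives $\|[\Pi_z,U(1,t)]\|=O(\sqrt\alpha)$ for every control. Since $A$ commutes with $\Pi_z$,
\begin{equation}\label{y}
\|\Pi_zy(t)\|^2\le P(z)+o(1)\qquad\text{uniformly for }t\ge z+\delta .
\end{equation}

\textit{Step 3: a local inequality.} Fix $z<z'$ and $\ell>0$. Choose a smooth $0\le h\le1$ that equals one on $[z,z']$ and is supported in $(z-\delta,z'+\delta)$. Put $\Pi=\Pi_{z-2\delta}\ge\Pi_z$ and $f(\omega)=(1-|\omega|/\ell\lambda_0)_+^{1/2}$. Because $1\le|\omega|/\ell\lambda_0+f^2$, Eq.~\eqref{drop} gives
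\[
P(z)-P(z')\le\|h\Pi\phi\|_2^2\le\frac{\||D|^{1/2}h\phi\|_2^2}{\ell\lambda_0}+\|f(D)h\Pi\phi\|_2^2 .
\]
Any multiplier $f_1$ satisfies
\[
\|[f_1(D),h]\|\le\int|\hat h(\nu)|\sup_\omega|f_1(\omega+\nu)-f_1(\omega)|\frac{\dd\nu}{2\pi}.
\]
This is $O(1)$ for $f_1=|\omega|^{1/2}$. It is $o(1)$ for $f_1=f$ and $f_1=fv$, which are bounded and equicontinuous as functions of $\omega/\lambda_0$, uniformly in $t_c$. The first term above is therefore $\ell^{-1}\int h^2\dd e+o(1)$. In the second term,
\[
f(D)h\Pi\phi=-i(fv)(D)\,h\Pi y+o(1),\qquad \sup(fv)^2\le\max_{w\ge0}w^s\Big(1-\frac w\ell\Big)=\frac{s^s\ell^s}{(1+s)^{1+s}} .
\]
With Eq.~\eqref{y} we obtain
\[
P(z)-P(z')\le\frac1\ell\int h^2\dd e+\frac{s^s\ell^s}{(1+s)^{1+s}}(z'-z+2\delta)P(z-2\delta)+o(1).
\]

\textit{Step 4: the limit.} By Helly's theorem, along a subsequence $P$ converges pointwise and $e$ converges vaguely. Keep the same names for the limits. Letting $\delta\to0$ and minimizing over $\ell$ gives
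\[
P(z)-P(z')\le e([z,z'])^\gamma\,\big[(z'-z)P(z^-)\big]^{1-\gamma}.
\]
Thus $P$ is continuous, with $P(0)=1$ and $P(1)\le2\ve$. Divide by $P(z)^{1-\gamma}$ wherever $P(z)>0$. Sum over a partition of $[0,1]$ whose interior points avoid the atoms of $e$. By H\"older's inequality the right side sums to at most $e([0,1])^\gamma$. Refining the partition,
\[
e([0,1])^\gamma\ge\int_{2\ve}^1P^{\gamma-1}\dd P=r/\gamma .
\]
By Eq.~\eqref{Nd}, $\liminf Q/\lambda_0\ge c_s(\ve)$.

Set $c_s=0$ on $[1/2,1]$, so that $c_s$ is continuous and convex on $[0,1]$. The sequence was arbitrary, so compactness gives $Q_\xi/\lambda_0\ge c_s(\ve_\xi)-o(1)$ uniformly over protocols and noise realizations. Averaging over $\xi$ and using Eq.~\eqref{thermal}, in which $\theta$ is bounded, proves the lower bound in Eq.~\eqref{sharp}.

\subsection*{IV. Attaining the bound}

Keep $\tau=1$ and let $T\le1$. Take $\boldsymbol n$ along $z$ and $\lambda=\lambda_0\ell(t)$, with $\ell>0$ smooth on $[0,1]$. Take $g\in C_c^\infty(0,1)$ with $0\le g\le1$. With $\sigma_+=|1\rangle\langle0|$,
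\[
A=g(\sigma_+e^{i\vartheta}+\sigma_-e^{-i\vartheta}),\qquad\dot\vartheta=\lambda .
\]
Put $\kappa=\lambda_0t_c$ and $j(w)=J(\lambda_0w)=w^sF(\kappa w)^2$. We treat two cases together:
\begin{itemize}
\item[(a)] $\kappa>0$ is fixed and $s$ is arbitrary;
\item[(b)] $\kappa\to0$ at any rate and $s<1$.
\end{itemize}
In both cases $j(w)\le Cw^{s'}$ for $w\ge1$, with some $s'<1$. We show that the population $p$ of $|1\rangle$ and the heat satisfy
\begin{equation}\label{limit}
\dot p=-g^2j(\ell)p+o(1),\qquad Q/\lambda_0=\int_0^1g^2\ell j(\ell)p\,\dd t+o(1),
\end{equation}
the first uniformly in $t$. This is a weak-coupling limit of the type studied in Ref.~\cite{Davies}. We prove it directly, because we need the heat and uniformity in the cutoff.

We include the noise $\xi$ in the Hilbert space as a multiplication operator, so that norms include the noise average. Note that $\mathbb E\xi^2=O(\alpha)$. Let $\Psi(t)=U(t)\Psi_0$.

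\textit{Step 1: the boson number is bounded.} Since $A$ commutes with the interaction, $\dot x=U(t)^\dagger\dot AU(t)\Psi_0$. Hence
\begin{equation}\label{lip}
\|x\|\le1,\qquad\|\dot x\|\le C\lambda_0 .
\end{equation}
By Eq.~\eqref{io} and Parseval's identity, the mean number of bosons below $\lambda_0$ is at most one at any time. Above $\lambda_0$, one integration by parts bounds it by $C\int_{\lambda_0}^\infty J\omega^{-2}\dd\omega+C\lambda_0^2\sup_{\omega>\lambda_0}J\omega^{-2}\le C$.

\textit{Step 2: the state is frozen over times of order $1/\lambda_0$.} Split $B=B_<+B_>$ at the frequency $\lambda_0$. We remove $B_>$ by a polaron transformation $W=e^{-iAZ}$, where
\[
Z(t)=\int_{\lambda_0}^\infty\frac{\dd\omega}{\sqrt{2\pi}}\frac{iv}\omega\big(a_\omega e^{-i\omega t}-a_\omega^\dagger e^{i\omega t}\big),\qquad\dot Z=B_> .
\]
Both $A^2$ and $[Z,B_>]$ are scalars. Up to a real scalar, the generator of $W(t)^\dagger U(t,t')W(t')$ is therefore
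\[
A(B_<+\xi)-\int_0^1e^{i\nu AZ}\dot Ae^{-i\nu AZ}\dd\nu\;Z .
\]
Let $\Phi$ be $\Psi(t')$ or $A(t')\Psi(t')$. By Step 1, for the free fields at any time, $\|Z\Phi\|=O(\lambda_0^{-1/2})$ and $\|B_<\Phi\|=O(\lambda_0^{1/2})$. So the generator applied to $\Phi$ has norm $O(\lambda_0^{1/2})$, and $\|(W-1)\Phi\|=O(\lambda_0^{-1/2})$. By Duhamel's formula, $U(t,t')\Phi$ equals $\Phi$ times a phase, up to an error $C\lambda_0^{-1/2}(1+\lambda_0|t-t'|)$. The phase is the same for both choices of $\Phi$. Consequently
\begin{equation}\label{frozen}
\|U(t)x(t-u)-A(t-u)\Psi(t)\|\le C\lambda_0^{-1/2}(1+\lambda_0|u|).
\end{equation}
For bounded $\lambda_0|u|$ we may also replace $A(t-u)$ by $g(t)(\sigma_+e^{i\vartheta(t)-i\lambda(t)u}+{\rm h.c.})$, with error $o(1)$.

\textit{Step 3: the population.} We have $\dot p=\langle Y(B+\xi)\rangle$ with $Y=ig(\sigma_-e^{-i\vartheta}-\sigma_+e^{i\vartheta})$. The noise term is $o(1)$. Applying Eq.~\eqref{io} to the annihilation part of $B$,
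\[
\dot p=2\,{\rm Im}\int_0^\infty G(u)\,\langle Y\Psi(t),U(t)x(t-u)\rangle\,\dd u+o(1).
\]
Both $\langle YA\rangle$ and $\int_0^\infty G\,\dd u=-i\int_0^\infty J\,\dd\omega/(2\pi\omega)$ are purely imaginary. We may therefore replace $x(t-u)$ by $x(t-u)-x(t)$ without changing the result.

Put $w=\lambda_0u$. By Eqs.~\eqref{tails} and \eqref{lip}, the new integrand is bounded by $Cw^{-1-s}\min(1,w)\,\dd w$. This is integrable in case (b). In case (a) the integrand is in addition bounded by $C\,\dd w$. The same bounds hold for the approximations of Step 2, so dominated convergence allows us to insert them. Restoring the subtracted term,
\[
\dot p=2g^2\,{\rm Re}\int_0^\infty G(u)\big[(1-p)e^{-i\lambda u}-pe^{i\lambda u}\big]\dd u+o(1)=-g^2J(\lambda)p+o(1).
\]

\textit{Step 4: the heat.} For bounded $\lambda_0|u|$, Step 2 gives
\[
\langle x(t),x(t-u)\rangle=g^2\big[pe^{i\lambda u}+(1-p)e^{-i\lambda u}\big]+o(1).
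\]
For $f\in C_c^\infty(0,\infty)$, Fourier inversion and dominated convergence then give
\[
\int f(\omega/\lambda_0)\|\hat x\|^2\frac{\dd\omega}{2\pi}=\int_0^1g^2pf(\ell)\,\dd t+o(1).
\]
By Eq.~\eqref{lip}, $\int(1+\omega^2/\lambda_0^2)\|\hat x\|^2\dd\omega\le C$. The functions $wj(w)$ converge locally uniformly, vanish at $w=0$, and are uniformly $o(w^2)$ at infinity. We may thus take $f(w)=wj(w)$, for which the left side is $\bar Q/\lambda_0$. Equation~\eqref{thermal} completes the proof of Eq.~\eqref{limit}.

\textit{Step 5: the protocol.} Take $0<\ve'<\ve$, $r'=1-(2\ve')^\gamma$ and $\ell^s=r'/[\gamma(1-r't)]$. For $g=1$ and $\kappa=0$, the limiting equation has the solution $p=\frac12(1-r't)^{1/\gamma}$. It satisfies $p(1)=\ve'$ and $\int_0^1\ell^{1+s}p\,\dd t=c_s(\ve')$. Choose $g$ close to one in $L^1$ and, in case (a), choose $\kappa$ small. For all small $\alpha$ the exact error is then below $\ve$, and $Q/\lambda_0$ is as close to $c_s(\ve')$ as desired. Letting $\ve'\uparrow\ve$ proves Eq.~\eqref{sharp}. Case (b) proves its version with a prescribed cutoff.

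\subsection*{V. Proof of Eq.~\eqref{main}}

By Eq.~\eqref{sharp}, there is $\alpha_*\le1$ such that $c_s/2\le(\mu\tau)^{1/s}Q_{\min}\le2c_s$ for $\alpha\le\alpha_*$ and $T\tau\le1$. In this range the maximum in Eq.~\eqref{main} is $(\mu\tau)^{-1/s}$.

For $\alpha>\alpha_*$ the maximum lies between $1/\tau$ and $\alpha_*^{-1/s}/\tau$. Multiplying $g$ by $\sqrt{\alpha_*/\alpha}$ reproduces every protocol available at $\alpha_*$, so $Q_{\min}\le2c_s\alpha_*^{-1/s}/\tau$. Choose $C_0\le1$ such that $\theta^2\le q_s/4$ whenever $TL\le2C_0$. Since $L\le2\tau$, Eq.~\eqref{floorT} gives $Q_{\min}\ge q_s/4\tau$.

\subsection*{VI. Other cutoffs}

To prove Eq.~\eqref{general}, take $\tau=1$ and $T=0$, fix $\mu$, and let $t_c\to0$. The operator $\mathcal X(\nu)=\int e^{i\nu t}U(t)^\dagger A(t)U(t)\dd t$ satisfies $\|\mathcal X\|\le1$ and $\mathcal X(-\nu)=\mathcal X(\nu)^\dagger$.

For $0\le\omega\le1$, extend $e^{i\omega t}$ from $[0,1]$ to a smooth function $f_\omega$ supported in $[-1,3]$. By adding bumps in $[2,3]$, make its moments up to order $\lceil s\rceil$ vanish, with all derivatives bounded uniformly in $\omega$. Then
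\[
\mathcal X(\omega)=\int\hat f_\omega(-\nu)\mathcal X(\nu)\frac{\dd\nu}{2\pi},\qquad\int|\hat f_\omega(\nu)|^2|\nu|^{-s}\dd\nu\le C,
\]
where $C$ depends only on $s$. Choose $w_0>0$ with $F\ge1/2$ on $(0,w_0]$. The range $|\nu|>w_0/t_c$ contributes $o(1)$ in norm, uniformly over controls. On the remaining range, Eq.~\eqref{io} expresses $v(|\nu|)\mathcal X(\nu)$ through initial and final creation and annihilation operators. The usual number bound for these operators gives
\[
\|\hat x(\omega)\|^2\le C(N+1)/\mu+o(1).
\]
By Eq.~\eqref{NQ}, the number of bosons below any $\omega_1\le1$ is at most $C\omega_1^{1+s}(N+1)+o(1)$, where we may take $C\ge1$. Equation~\eqref{Nd} gives $N+1\le2N/d$. For $\omega_1^{1+s}=d/4C$, at most $N/2+o(1)$ bosons therefore lie below $\omega_1$. Hence $Q\ge\omega_1d/2-o(1)$, which is Eq.~\eqref{general}.

\begin{thebibliography}{99}
\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
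\bibitem{Proesmans} K. Proesmans, J. Ehrich, and J. Bechhoefer, Phys. Rev. Lett. \textbf{125}, 100602 (2020).
\bibitem{Zhen} Y.-Z. Zhen, D. Egloff, K. Modi, and O. Dahlsten, Phys. Rev. Lett. \textbf{127}, 190602 (2021).
\bibitem{VuSaito} T. Van Vu and K. Saito, Phys. Rev. Lett. \textbf{128}, 010602 (2022).
\bibitem{Ma} Y.-H. Ma, J.-F. Chen, C. P. Sun, and H. Dong, Phys. Rev. E \textbf{106}, 034112 (2022).
\bibitem{Liu} Y. Liu, C. Huang, X. Zhang, and D. He, \textit{Optimally Fast Qubit Reset}, arXiv:2412.04883.
\bibitem{Rolandi} A. Rolandi and M. Perarnau-Llobet, Quantum \textbf{7}, 1161 (2023).
\bibitem{Timpanaro} A. M. Timpanaro, J. P. Santos, and G. T. Landi, Phys. Rev. Lett. \textbf{124}, 240601 (2020).
\bibitem{Ortega} C. Ortega-Taberner, E. O'Neill, and P. Eastham, arXiv:2603.09913; arXiv:2603.09914.
\bibitem{Wang} H. Wang, H. He, Y. Fei, W. Wang, and F. Liu, arXiv:2612.31913.
\bibitem{Hislop} P. D. Hislop and R. Longo, Commun. Math. Phys. \textbf{84}, 71 (1982).
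\bibitem{Martinetti} P. Martinetti and C. Rovelli, Class. Quantum Grav. \textbf{20}, 4919 (2003).
\bibitem{Lashkari} N. Lashkari, K. L. Leung, M. Moosa, and S. Ouseph, arXiv:2412.19882.
\bibitem{Casini} H. Casini, Class. Quantum Grav. \textbf{25}, 205021 (2008).
\bibitem{Blanco} D. D. Blanco and H. Casini, Phys. Rev. Lett. \textbf{111}, 221601 (2013).
\bibitem{LongoXu} R. Longo and F. Xu, arXiv:1802.07184; see also R. Longo, arXiv:2409.14408, and S. Hollands and R. Longo, arXiv:2501.03849.
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{131}, 2766 (1963).
\bibitem{dAFF} V. de Alfaro, S. Fubini, and G. Furlan, Nuovo Cimento A \textbf{34}, 569 (1976).
\bibitem{BR} O. Bratteli and D. W. Robinson, \textit{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, Berlin, 1997), Secs. 5.2 and 5.3.
\bibitem{Davies} E. B. Davies and H. Spohn, J. Stat. Phys. \textbf{19}, 511 (1978).
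\end{thebibliography}
\end{document}
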